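\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{case}{Case}
\newtheorem{step}{Step}
\newtheorem*{question}{Question}

\begin{document}

\title{Fano threefolds over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Fano threefolds exist over $\ZZ$, up to deformation of the complex fibre. Of the 105 families, exactly 59 have a member with a smooth projective model over $\ZZ$, and exactly 55 have such a model whose fibres are all Fano. A single family can contain infinitely many geometrically distinct examples.
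\end{abstract}
\maketitle

\section{Introduction}

By the work of Fontaine \cite{Fon85} and Abrashkin \cite{Abr}, the projective line is the only curve over $\QQ$ with good reduction at every prime. The problem of describing smooth projective schemes over $\ZZ$ of higher dimension goes back to Grothendieck and Mazur \cite{Maz}. For surfaces, Schr\"oer \cite{Sch} has excluded the Enriques case. Bernasconi, Martin and Patakfalvi \cite{BMP} have described the models of negative Kodaira dimension, including the del Pezzo surfaces.

In dimension three the natural class to begin with is that of Fano threefolds, which over $\CC$ fall into 105 deformation families \cite{IP}, \cite{MM}. Ito, Kanemitsu, Takamatsu and Tanaka have studied integral models for particular families of Picard number one (see the introduction of \cite{BMP} for an account). They show that the quintic del Pezzo threefold has a smooth model over $\ZZ$, and in \cite{IKTT} they prove the much less evident fact that some prime Fano threefold of genus 12 has one too.

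Here we decide the existence question for all 105 families. The answer is Theorem \ref{thm:main}. A family occurs over $\ZZ$, with all fibres Fano, exactly when $h^{1,2}=0$ and the Picard number is at most 6. If only the generic fibre is required to be Fano, the condition on the Picard number disappears.

The necessity of these conditions comes from the theorem of Fontaine and Abrashkin on Hodge numbers and from Tanaka's classification in characteristic 2. For existence we quote \cite{IKTT} in genus 12 and construct a model in each of the other 54 families. The constructions follow the descriptions of Mori and Mukai and are elementary. The point is to choose the data so that smoothness, disjointness of the centres and ampleness of $-K$ hold at every prime at once. We classify the families that occur, and do not attempt to list the individual models.

\section{Models over the integers}

\subsection{The families with $h^{1,2}=0$}

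A {\em Fano threefold over $\ZZ$} is a smooth projective scheme $X \to \Spec \ZZ$, with geometrically connected fibres of dimension 3, such that $-K_X$ is relatively ample. Relative ampleness can be tested on geometric fibres. We say that a family {\em occurs over $\ZZ$} if it contains $X_\CC$ for some such $X$. All schemes in this section are over $\ZZ$, and the words ``smooth'' and ``disjoint'' refer to all fibres.

We number the families as in the tables of \cite[Chapter 12]{IP}, so that $\rho$-$n$ is the $n$th family of Picard number $\rho$. The family added in the erratum to \cite{MM} is called 4-13. According to these tables, $h^{1,2}$ vanishes for the following 59 families and for no others.

\begin{center}
\begin{tabular}{c|l|c}
$\rho$ & $n$ & number \\
\hline
1 & 10, 15, 16, 17 & 4 \\
2 & 20, 21, 22, 24, 26, 27, 29--36 & 14 \\
3 & 5, 8, 10, 12, 13, 15--31 & 22 \\
4 & 3--13 & 11 \\
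5 & 1, 2, 3 & 3 \\
6, 7, 8, 9, 10 & 1 & 5 \\
\end{tabular}
\end{center}

\noindent For $\rho \geq 6$, the members of $\rho$-1 are the products of $\PP^1$ with a del Pezzo surface of degree $11-\rho$.

Some of these families need no further work. A smooth complete fan defines a smooth proper toric scheme over $\ZZ$, and the ampleness of $-K$ depends only on the fan. Hence the 18 toric families
\[
\text{1-17, \quad 2-33 to 2-36, \quad 3-25 to 3-31, \quad 4-9 to 4-12, \quad 5-2, \quad 5-3}
\]
occur over $\ZZ$. No three of the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$ are collinear in any characteristic. Blowing them up in $\PP^2$ and multiplying by $\PP^1$ shows that 6-1 occurs.

For the family 1-10 we use \cite[Theorem 1.4(2)]{IKTT}: there is a smooth projective scheme $X$ over $\ZZ$ whose generic fibre is a prime Fano threefold of genus 12. The closed fibres are integral principal divisors, so $\Pic X = \Pic X_\QQ$, and this group has rank one. A positive multiple of $-K_X$ is therefore a positive multiple of a relatively ample bundle. Thus 1-10 occurs.

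\subsection{Two criteria for ampleness}

If $Y$ is smooth and projective and $C \subset Y$ is a smooth closed subscheme, then the blowup of $C$ is smooth and projective, and its formation commutes with base change. We say that $C$ is {\em cut out by} a line bundle $M$ if $\II_C \otimes M$ is globally generated. We write line bundles additively and omit pullbacks from the notation. Both criteria below are of a standard kind, and their proofs are independent of the characteristic.

\begin{lem}\label{lem:A}
Let $Y$ be a smooth projective threefold over $\ZZ$, and let $C_1, \dots, C_r$ be disjoint smooth curves in $Y$, cut out by $M_1, \dots, M_r$. If
\[
A = -K_Y - \sum M_i
\]
is ample, then the blowup $X$ of the $C_i$ is a Fano threefold over $\ZZ$.
\end{lem}

\begin{proof}
Generating sections of $\II_{C_i} \otimes M_i$ embed the blowup of $C_i$ in some $Y \times \PP^{n_i}$. Under this embedding $\OO(1)$ restricts to $M_i - E_i$, where $E_i$ is the exceptional divisor. Since the centres are disjoint, $X$ is the fibre product of these blowups over $Y$, and so it embeds in $Y \times \prod \PP^{n_i}$. The bundle
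\[
-K_X = A + \sum (M_i - E_i)
\]
is the restriction of an ample bundle on this product.
\end{proof}

\begin{lem}\label{lem:B}
Let $C \subset S \subset Y$ be smooth and projective over $\ZZ$, of relative dimensions $1$, $2$ and $3$, with $C$ possibly disconnected. Suppose that $B = -K_Y - S$ is ample on $Y$ and that $-K_Y|_S - C$ is ample on $S$. Then the blowup $X$ of $C$ in $Y$ is a Fano threefold over $\ZZ$.
\end{lem}

\begin{proof}
We work on a geometric fibre. The strict transform $\tilde{S} = S - E$ is isomorphic to $S$. We have $-K_X = B + \tilde{S}$, and this restricts on $\tilde{S}$ to the ample class $-K_Y|_S - C$.

Let $\epsilon > 0$ be a small rational number. Since $\tilde{S}$ is ample relative to $Y$, the class $B + \epsilon \tilde{S}$ is ample. The class $B + (1+\epsilon)\tilde{S}$ is still ample on $\tilde{S}$, and it has nonnegative degree on every curve not contained in $\tilde{S}$. Hence it is nef. It follows that
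\[
-K_X = \epsilon\,(B + \epsilon \tilde{S}) + (1-\epsilon)\big(B + (1+\epsilon)\tilde{S}\big)
\]
is ample.
\end{proof}

\subsection{The basic threefolds}

Throughout, $H$ denotes a hyperplane class, and $(a,b)$ or $(a,b,c)$ denotes a multidegree on a product.

The quadric
\[
Q = \{ x_0x_1 + x_2x_3 + x_4^2 = 0 \} \subset \PP^4
\]
is smooth, because its first four partial derivatives vanish simultaneously only at a point outside $Q$. It has $-K_Q = 3H$ and represents 1-16.

Next consider the divisors
\begin{align*}
W &= \{ x_0y_0 + x_1y_1 + x_2y_2 = 0 \} \subset \PP^2 \times \PP^2, \\
T &= \{ x_0(y_0y_1 + y_2^2) + x_1y_0^2 + x_2y_1^2 = 0 \} \subset \PP^2 \times \PP^2, \\
U &= \{ x_0y_0z_0 + x_1y_1z_1 + x_2(y_0z_1 + y_1z_0) = 0 \} \subset \PP^2 \times \PP^1 \times \PP^1.
\end{align*}
In each case the coefficients of $x_0, x_1, x_2$ have no common zero in any characteristic. Each divisor is therefore a $\PP^1$-bundle over the remaining factors, and in particular is smooth. The anticanonical bundles are $(2,2)$, $(2,1)$ and $(2,1,1)$. These three threefolds represent 2-32, 2-24 and 3-17.

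On $Q$, the equations $x_2 = x_3 = x_4 = 0$ define two disjoint sections, and the line joining them does not lie in $Q$. Their blowup $R$ embeds in $Q \times \PP^2$. The hyperplane class of $\PP^2$ restricts to $L = H - E - E'$, where $E$ and $E'$ are the exceptional divisors. Thus $-K_R = H + 2L$ is ample, and $R$ represents 3-19.

Finally we need explicit equations for a quintic del Pezzo threefold and for some curves on it. Let $p_{ij}$, $1 \leq i < j \leq 5$, be the Pl\"ucker coordinates on $\Gr(2,5)$, and put
\[
V = \{ p_{14} = p_{23}, \ p_{15} = p_{24}, \ p_{25} = p_{34} \} \subset \Gr(2,5).
\]

\begin{lem}\label{lem:V}
$V$ is a Fano threefold over $\ZZ$ in the family 1-15, with $-K_V = 2H$. It contains a line, a conic and a twisted cubic, each smooth over $\ZZ$ and cut out by $H$.
\end{lem}

\begin{proof}
Suppose that $V$ is not smooth of codimension 3 at a geometric point $P \subset k^5$. Then some nonzero alternating form
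\[
\omega = a(p_{14} - p_{23}) + b(p_{15} - p_{24}) + c(p_{25} - p_{34})
\]
vanishes on the tangent space $P \wedge k^5$. This means that $P$ lies in the kernel of $\omega$, so all $4$ by $4$ Pfaffians of $\omega$ vanish. The Pfaffians with indices $1234$, $2345$ and $1245$ are $-a^2$, $-c^2$ and $-ac-b^2$. Hence $\omega = 0$, a contradiction. Adjunction gives $-K_V = 2H$.

The three curves are parametrized by $(s:t) \in \PP^1$ as follows:
\[
\langle e_1, \ se_2 + te_3 \rangle, \qquad
\langle se_1 + te_4, \ se_2 - te_5 \rangle, \qquad
\langle s^2e_1 - ste_3 + t^2e_5, \ se_2 + te_4 \rangle.
\]
The first is a coordinate line. The nonzero coordinates of the second are
\[
p_{12} = s^2, \quad p_{15} = p_{24} = -st, \quad p_{45} = -t^2.
\]
On the plane which it spans, a Pl\"ucker relation restricts to its equation $p_{12}p_{45} + p_{15}^2 = 0$. The nonzero coordinates of the third are
\[
p_{12} = s^3, \quad p_{14} = p_{23} = s^2t, \quad p_{25} = p_{34} = -st^2, \quad p_{45} = -t^3.
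\]
On the $\PP^3$ which it spans, three Pl\"ucker relations restrict to
\[
p_{12}p_{25} + p_{14}^2, \qquad p_{12}p_{45} - p_{14}p_{25}, \qquad p_{14}p_{45} + p_{25}^2,
\]
and these generate the ideal of the twisted cubic. Thus each curve is the scheme-theoretic intersection of $V$ with its linear span.
\end{proof}

\subsection{Blowups}

We have so far accounted for $18 + 2 + 6 = 26$ families. The two criteria supply 29 more.

\begin{prop}\label{prop:A}
The 20 families in the following table occur over $\ZZ$.
\end{prop}

\begin{center}
\begin{tabular}{c|c|l|c|c}
family & $Y$ & centre & $A$ & $(-K_X)^3$ \\
\hline
2-27 & $\PP^3$ & twisted cubic & $2H$ & 38 \\
2-30 & $\PP^3$ & conic & $2H$ & 46 \\
3-12 & $\PP^3$ & twisted cubic and line & $H$ & 28 \\
3-18 & $\PP^3$ & conic and line & $H$ & 36 \\
3-16 & $V_7$ & strict transform of a twisted cubic & $2H-E$ & 34 \\
3-23 & $V_7$ & strict transform of a conic & $2H-E$ & 42 \\
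2-21 & $Q$ & rational normal quartic & $H$ & 28 \\
2-29 & $Q$ & conic & $2H$ & 40 \\
2-31 & $Q$ & line & $2H$ & 46 \\
3-10 & $Q$ & two conics & $H$ & 26 \\
3-15 & $Q$ & conic and line & $H$ & 32 \\
3-20 & $Q$ & two lines & $H$ & 38 \\
2-20 & $V$ & twisted cubic & $H$ & 26 \\
2-22 & $V$ & conic & $H$ & 30 \\
2-26 & $V$ & line & $H$ & 34 \\
3-13 & $W$ & curve of bidegree $(2,2)$ & $(1,1)$ & 30 \\
3-24 & $W$ & a fibre of one projection & $(1,2)$ & 42 \\
4-7 & $W$ & a fibre of each projection & $(1,1)$ & 36 \\
3-8 & $T$ & a fibre of the conic bundle & $(1,1)$ & 24 \\
4-4 & $R$ & a fibre of the conic bundle & $H+L$ & 32 \\
\end{tabular}
\end{center}

\begin{proof}
In each row we give smooth disjoint centres and bundles that cut them out. The resulting class $A$ is the ample class shown in the table, so Lemma \ref{lem:A} applies.

\begin{case}
$Y = \PP^3$. The twisted cubic $(s^3 : s^2t : st^2 : t^3)$ is disjoint from the line $x_0 = x_3 = 0$. The conic $(s^2 : st : t^2 : 0)$ is disjoint from the line $x_0 = x_2 = 0$. The cubic and the conic are cut out by $2H$, and the lines by $H$.
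\end{case}

\begin{case}
$Y = V_7$, the blowup of $\PP^3$ along $(1:0:0:0)$, with exceptional divisor $E$. Here $-K_Y = 2(2H-E)$, and $2H-E$ is ample. Let $C$ be the cubic or the conic of Case 1, and let $\tilde{C}$ be its strict transform. Since $C$ is smooth and contains the centre of the blowup, we have $\II_C \OO_Y = \II_{\tilde{C}}(-E)$. Hence $\tilde{C}$ is cut out by $2H-E$.
\end{case}

\begin{case}
$Y = Q$. The planes $x_2 = x_3 = 0$ and $x_0 = x_1 = 0$ cut $Q$ in disjoint smooth conics. The line $(s:t:s:-t:0)$ lies on $Q$ and misses the first conic. The lines $x_0 = x_2 = x_4 = 0$ and $x_1 = x_3 = x_4 = 0$ are disjoint. All these curves are cut out by $H$.

For 2-21 we take the curve $x_i = s^{4-i}t^i$, which is cut out by $2H$. It lies on the quadric
\[
x_3(x_0 + x_1 - x_2) + x_1(x_4 - x_2) - x_2^2 = 0,
\]
and an element of $GL_5(\ZZ)$ carries this quadric to $Q$.
\end{case}

\begin{case}
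$Y = V$. The centres are given by Lemma \ref{lem:V}.
\end{case}

\begin{case}
$Y = W$. The fibres $x = (1:0:0)$ and $y = (1:0:0)$ are disjoint, and they are cut out by $(1,0)$ and $(0,1)$ respectively.

For 3-13 we need a curve which both projections embed as a conic. The linear map
\[
g(x_0, x_1, x_2) = (x_1 + x_2, \ -x_0 - x_1 - x_2, \ x_1)
\]
lies in $GL_3(\ZZ)$, and $x \cdot g(x) = x_0x_2 - x_1^2$. Hence the graph of $g$ meets $W$ in a smooth curve of the required kind. Like the diagonal, the graph is cut out by $(1,1)$.
\end{case}

\begin{case}
$Y = T$ or $R$. The fibre of $T$ over $x = (1:0:0)$ is the smooth conic $y_0y_1 + y_2^2 = 0$, and it is cut out by $(1,0)$. Its blowup is the base change of $T \to \PP^2$ to the blowup of $\PP^2$ at that point, which is the usual description of 3-8.

Writing $(x_2,x_3,x_4) = \lambda(y_2,y_3,y_4)$ presents $R$ as the conic bundle
\[
x_0x_1 + \lambda^2(y_2y_3 + y_4^2) = 0
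\]
over $\PP^2$. The fibre over $(0:0:1)$ is smooth and is cut out by $L$. It is the strict transform of a conic through the two points blown up in $Q$, as required for 4-4. \qedhere
\end{case}
\end{proof}

\begin{prop}\label{prop:B}
The nine families 3-5, 3-21, 3-22, 4-3, 4-5, 4-6, 4-8, 4-13 and 5-1 occur over $\ZZ$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:B}, each time with $S \cong \PP^1 \times \PP^1$.

\setcounter{case}{0}
\begin{case}
Let $Y = \PP^1(z) \times \PP^2(x)$, and let $S$ be the product of $\PP^1$ with the conic $(s^2:st:t^2)$. Then $B = (2,1)$ and $-K_Y|_S = (2,6)$. For $k = 0$ and $k = 5$, let $C$ be the smooth curve $z_0t^k = z_1s^k$. The class $-K_Y|_S - C = (1, 6-k)$ is ample. The curve has bidegree $(k,2)$ in $Y$ and projects isomorphically to the conic. We obtain 3-22 and 3-5.
\end{case}

\begin{case}
In the same $Y$, let $S$ be the surface $x_2 = 0$, and let $C \subset S$ be the curve $z_0x_1^2 = z_1x_0^2$, of bidegree $(2,1)$ in $Y$. Then $B = (2,2)$, and $-K_Y|_S - C = (2,3) - (1,2)$ is ample. This gives 3-21.

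Now replace $\PP^2$ by its blowup at $(0:0:1)$, with exceptional curve $e$. Nothing changes near $S$, and $B$ becomes the ample class $(2, 2H-e)$. The result is the blowup of $\PP^1 \times \PP^2$ along disjoint curves of bidegrees $(2,1)$ and $(1,0)$, which is 4-5.
\end{case}

\begin{case}
Let $Y = \PP^1(x) \times \PP^1(y) \times \PP^1(z)$, and let $S$ be the surface $x = y$. Then $B = (1,1,2)$ and $-K_Y|_S = (4,2)$. The curve $C \subset S$ defined by $z_0x_1^k = z_1x_0^k$ has tridegree $(1,1,k)$, and $-K_Y|_S - C = (4-k,1)$. For $k = 0, 1, 2, 3$ we obtain 4-8, 4-6, 4-3 and 4-13.
\end{case}

\begin{case}
Let $Y \subset Q \times \PP^1$ be the blowup of $Q$ along the conic $\Gamma = \{x_2 = x_3 = 0\}$, and let $S = \Gamma \times \PP^1$ be the exceptional divisor. The hyperplane class of $\PP^1$ restricts to $L = H - S$. Hence $-K_Y = 2H + L$, and $B = H + 2L$ is ample. Identify $\Gamma$ with $\PP^1$ and put $C = \{0,1,\infty\} \times \PP^1$. Its three components are disjoint over $\ZZ$, and $-K_Y|_S - C = (4,1) - (3,0)$ is ample. This gives 5-1. \qedhere
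\end{case}
\end{proof}

\subsection{Infinitely many models in one family}

A list of isomorphism classes, unlike a list of families, would be infinite even after extending scalars to $\CC$.

\begin{prop}
There are infinitely many Fano threefolds over $\ZZ$ in the family 2-24 whose complex fibres are pairwise nonisomorphic.
\end{prop}

\begin{proof}
For an integer $a > 4$, let $T_a \subset \PP^2 \times \PP^2$ be defined by
\[
x_0\,y_0y_1 + x_1\,(y_0^2 + y_1^2 + y_0y_2 + y_1y_2) + x_2\,\big(y_2^2 + ay_0(y_0 + y_2)\big) = 0.
\]
In every characteristic, the common zeros of the first two quadrics in $y$ are $(0:0:1)$, $(0:1:-1)$ and $(1:0:-1)$. The third quadric takes the value 1 at each of them. Hence $T_a$ is a $\PP^1$-bundle over the second factor, and it is a Fano threefold over $\ZZ$.

The other extremal contraction of $T_{a,\CC}$ is a conic bundle. If we put $u = x_1 + ax_2$, its discriminant curve is
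\[
-x_2x_0^2 + ux_1x_0 + ux_1(4x_2 - x_1 - u) = 0.
\]
As a quadratic in $x_0$, this equation has discriminant $ux_1(u - 4x_2)(x_1 - 4x_2)$. The curve is therefore birational to the double cover of $\PP^1$ branched at $0$, $4$, $-a$ and $4-a$. These points have cross-ratio $a^2/(a^2 - 16)$. The $j$-invariant of the curve depends only on the isomorphism class of $T_{a,\CC}$, and it takes infinitely many values as $a$ varies.
\end{proof}

\section{Proof that no other family occurs}

\subsection{Cohomology and reduction modulo 2}

We use two known results. The first is due to Fontaine \cite{Fon93} and Abrashkin \cite{Abr}.

\begin{thm}\label{thm:FA}
If $X$ is smooth and proper over $\ZZ$, then $h^{i,j}(X_\CC) = 0$ whenever $i \neq j$ and $i + j \leq 3$.
\end{thm}

The second is part of the classification of Fano threefolds in positive characteristic, completed by Tanaka in \cite{Tan}.

\begin{thm}\label{thm:T}
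Over an algebraically closed field of any positive characteristic, a smooth Fano threefold of Picard number $\rho \geq 6$ is the product of $\PP^1$ and a smooth del Pezzo surface of degree $11 - \rho$.
\end{thm}

The arithmetic of $\ZZ$ enters a second time through Minkowski's theorem, as it does for surfaces in \cite{Sch} and \cite{BMP}.

\begin{lem}\label{lem:const}
Let $X$ be a Fano threefold over $\ZZ$, and let $\rho$ be the Picard number of $X_\CC$. For distinct primes $p$ and $l$, the fibre $X_{\Fbar_p}$ has Picard number $\rho$, and Frobenius acts trivially on
\[
\NS(X_{\Fbar_p}) \otimes \QQ_l = H^2(X_{\Fbar_p}, \QQ_l(1)).
\]
\end{lem}

\begin{proof}
The group $N = \Pic X_{\Qbar}$ is free of rank $\rho$, and the absolute Galois group of $\QQ$ acts on it through a finite quotient. Since $h^{2,0}(X_\CC) = 0$, we have $N \otimes \QQ_l = H^2(X_{\Qbar}, \QQ_l(1))$ for every $l$. By smooth and proper base change, this representation is unramified at every $p \neq l$, and it is identified with $H^2(X_{\Fbar_p}, \QQ_l(1))$ compatibly with specialization of divisors. Using two values of $l$, we see that the action on $N$ is unramified at all primes. By Minkowski's theorem it is trivial. Both assertions follow.
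\end{proof}

\begin{prop}\label{prop:six}
The complex fibre of a Fano threefold over $\ZZ$ has Picard number at most 6.
\end{prop}

\begin{proof}
Suppose that $\rho \geq 7$. By Lemma \ref{lem:const} and Theorem \ref{thm:T}, we have $X_{\Fbar_2} \cong \PP^1 \times \overline{S}$, where $\overline{S}$ is a del Pezzo surface of degree $d \leq 4$. The Picard group of this product is finitely generated and torsion-free, so Frobenius acts trivially on it. Since the Brauer group of $\FF_2$ vanishes, every line bundle descends to $X_{\FF_2}$.

Apply this to the pullback of $-K_{\overline{S}}$. The $\operatorname{Proj}$ of its section ring is a model $S$ of $\overline{S}$ over $\FF_2$, and the projection descends to a morphism $X_{\FF_2} \to S$. Pullback embeds $\Pic \overline{S}$ equivariantly in $\Pic X_{\Fbar_2}$. Hence Frobenius acts trivially on $\Pic \overline{S}$.

A $(-1)$-curve is the only effective divisor in its class, so all $(-1)$-curves of $S$ are defined over $\FF_2$. Now $\overline{S}$ is the blowup of the plane in $9 - d \geq 5$ distinct points, no three of them collinear. Contract the corresponding curves on $S$. The result is a Severi--Brauer surface over $\FF_2$, that is, $\PP^2$, and the images of the curves are rational points.

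We have found five points of $\PP^2(\FF_2)$ with no three collinear. The lines joining one of them to the other four are distinct. But only three rational lines pass through a point of $\PP^2(\FF_2)$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $\mathcal{F}$ be one of the 105 deformation families of smooth complex Fano threefolds, with Picard number $\rho$.
\begin{enumerate}
\item $\mathcal{F}$ contains the complex fibre of a smooth projective scheme over $\ZZ$ if and only if $h^{1,2} = 0$. There are 59 such families.
\item $\mathcal{F}$ contains the complex fibre of a Fano threefold over $\ZZ$ if and only if $h^{1,2} = 0$ and $\rho \leq 6$. There are 55 such families.
\end{enumerate}
\end{thm}

\begin{proof}
We collect the preceding results.

\begin{step}
The conditions are necessary.
\end{step}

Theorem \ref{thm:FA} gives $h^{1,2} = 0$ in both parts, and Proposition \ref{prop:six} gives $\rho \leq 6$ in (2).

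\begin{step}
The conditions in (2) are sufficient.
\end{step}

Section 2.1 treats the 18 toric families, together with 1-10 and 6-1. Section 2.3 treats 1-15, 1-16, 2-24, 2-32, 3-17 and 3-19. Propositions \ref{prop:A} and \ref{prop:B} treat 20 and 9 further families. These 55 families are precisely the entries with $\rho \leq 6$ in the table of Section 2.1.

\begin{step}
The condition in (1) is sufficient.
\end{step}

Only 7-1, 8-1, 9-1 and 10-1 remain. Choose $\rho - 2$ points of $\PP^2(\QQ)$ in general position. Starting from $\PP^2_\ZZ$, blow them up one at a time, each time taking as centre the closure of the point in the model obtained so far. By properness this closure is a section, so the blowup is again smooth and projective over $\ZZ$. The generic fibre of the final surface is a del Pezzo surface of degree $11 - \rho$. Its product with $\PP^1$ is the required model.
\end{proof}

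\begin{cor}
Let $X$ be a Fano threefold over $\ZZ$. Then $X_\CC$ is rational and $20 \leq (-K_X)^3 \leq 64$, and both bounds are attained. There is an integer $1 \leq \rho \leq 6$ such that
\[
\# X(\FF_q) = 1 + \rho q + \rho q^2 + q^3
\]
for every prime power $q$, and all six values of $\rho$ occur.
\end{cor}

\begin{proof}
The first assertions are read off from the list of families in \cite{IP}; the extreme degrees belong to 3-5 and to $\PP^3$. The odd Betti numbers of $X_\CC$ vanish. The point count therefore follows from Lemma \ref{lem:const}, Poincar\'e duality and the Lefschetz trace formula.
\end{proof}

Theorem \ref{thm:FA} says nothing about cohomology of degree greater than 3, so our argument does not extend to higher dimensions.

\begin{question}
Is the complex fibre of every smooth Fano scheme over $\ZZ$ rational?
\end{question}

\end{document}
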